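\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\sj}{\mathrm{SJ}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\U}{\mathbb U}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\clip}[1]{\langle #1\rangle}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp Minimax and Instance-Optimal Confidence Intervals\\
for the Sliced Wasserstein Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

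\begin{document}
\maketitle

\begin{abstract}
Manole, Balakrishnan and Wasserman constructed finite-sample confidence intervals for the trimmed Sliced Wasserstein distance whose worst-case length is optimal up to logarithmic factors. We construct an interval, valid for all distributions, which attains the minimax length with no logarithmic loss and with dimension-free constants, jointly in the regularity and separation parameters. We then ask whether one interval can be as short, at every pair of distributions, as the best valid interval designed for that pair, up to constant factors in length and sample size. In dimension one, with comparable sample sizes, our interval has this property. In general dimension it has this property up to an explicit additive term, which involves only the quantiles near the trimming levels and is of second order for almost every trimming constant. Some such term is necessary: in every dimension $d\ge2$, and for every rational trimming constant, no valid interval is optimal at all pairs.
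\end{abstract}

\section{Introduction}

The $r$-th order Wasserstein distance between distributions $P$ and $Q$ on $\R^d$ is the least value of $(\E\|X-Y\|^r)^{1/r}$ over random vectors $X\sim P$ and $Y\sim Q$. On the line it is the $L^r$ distance between quantile functions. The Sliced Wasserstein distance \cite{rabin} carries this formula to higher dimensions by averaging over projections. Extending a one-dimensional proposal of Munk and Czado \cite{munk}, Manole, Balakrishnan and Wasserman \cite{mbw} discard a fraction $\delta$ of each tail of each projection. For the resulting distance $\sw_{r,\delta}$, one can ask for confidence intervals $C$ which are \emph{honest}, meaning that
\[
\Pp_{P,Q}\big(\sw_{r,\delta}(P,Q)\in C\big)\ge 1-\alpha\qquad\text{for all distributions }P,Q\text{ on }\R^d.
\]

The main theorem of \cite{mbw} bounds the length of a finite-sample interval built from quantile confidence bands. For samples of size $n$, and up to logarithmic factors, the length is $O(n^{-1/2r})$ in general. It is $O(n^{-1/2})$ if a regularity functional $\sj$ is finite, or if $P$ and $Q$ are well separated. These exponents are optimal in the worst case over the corresponding classes.

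A worst-case guarantee can be far from what is achievable at a given pair. Let $P$ be uniform on $\{-1,1\}$ and let $Q$ be the point mass at zero. The interval of \cite{mbw} then has length at least of order $n^{-1/2}$. Now consider the interval which equals $[1-c/n,1+c/n]$ if both samples lie in these supports, and $[0,\infty)$ otherwise. It is honest for a suitable $c$, and has length $O(1/n)$ at this pair, although it is useless elsewhere. The strongest form of adaptation would be a single interval which competes with all such tailored intervals at once. We call this property \emph{instance optimality}.

\medskip\noindent\textbf{Our Contributions.} We construct one honest interval $C_{nm}$ and prove the following.
\begin{itemize}
\item It attains the minimax length over the regularity and separation classes considered in \cite{mbw}, without logarithmic factors and with constants free of $d$ (Theorems~\ref{thm:lower} and~\ref{thm:upper}). For $r\ge2$, the dependence on a vanishing trimming constant is also sharp.
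\item It is instance optimal when $d=1$ and the sample sizes are comparable. For any $d$ and any ratio of sample sizes, it is instance optimal up to an explicit edge term, with constants polynomial in $d$ (Theorem~\ref{thm:local}). This result makes no assumption on $P$ and $Q$.
\item For $d\ge2$ and rational $\delta$, no honest interval is instance optimal (Theorem~\ref{thm:imp}). The edge term therefore cannot be removed by any choice of procedure.
\end{itemize}

\noindent\textbf{Notation.} We write $\lambda$ for Lebesgue measure, $Pf=\int f\,dP$, $[a\pm\rho]=[a-\rho,a+\rho]$, $\bar u=u\wedge(1-u)$, and $\osc(f;A)=\sup_Af-\inf_Af$. The Hellinger distance is given by $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. It dominates the total variation distance, and hence also $\|P-P'\|_{\mathcal H}=\sup_A|P(A)-P'(A)|$, where $A$ ranges over closed half-spaces. The symbol $\lesssim$ hides constants whose dependence is stated in each proof. Non-integer sample sizes are rounded down.

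\section{Background and Related Work}

Throughout, $r\ge1$, $0<\alpha\le1/10$, $0<\delta\le\delta_0<1/2$ and $I=[\delta,1-\delta]$. We observe independent i.i.d.\ samples from $P$ and $Q$. Since each sample will be halved, we denote their sizes by $2n$ and $2m$.

\subsection{The Sliced Wasserstein Distance}

Let $\mu$ be any probability measure on the unit sphere, for instance the uniform measure or the empirical measure of finitely many directions. For $X\sim P$ and $Y\sim Q$, let $F_\theta$ and $G_\theta$ be the distribution functions of $\theta^\top X$ and $\theta^\top Y$. Put $h_\theta=F_\theta^{-1}-G_\theta^{-1}$ and
\[
\Psi(P,Q)=\int\!\!\int_I|h_\theta(u)|^r\,du\,d\mu(\theta),\qquad
\sw_{r,\delta}(P,Q)=\Big(\frac{\Psi(P,Q)}{1-2\delta}\Big)^{1/r}.
\]
These quantities are finite, since quantiles of a fixed level are bounded uniformly in $\theta$. The regularity functional of \cite{bl,mbw} is
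\[
\sj_{r,\delta}(P)=\frac1{1-2\delta}\int\!\!\int_I\Big[\sqrt{u(1-u)}\,(F_\theta^{-1})'(u)\Big]^r du\,d\mu(\theta).
\]
We set it to $\infty$ unless $F_\theta^{-1}$ is absolutely continuous on $(\delta,1-\delta)$ for $\mu$-almost every $\theta$. The moment class $\mathcal K_r(b)$ consists of all $P$ with $\int\{\E(\theta^\top X)^2\}^{r/2}d\mu(\theta)\le b$. None of these objects changes if $\mu$ is symmetrized under $\theta\mapsto-\theta$, so we take $\mu$ to be symmetric.

We shall use a trimmed version of a formula of Bobkov and Ledoux \cite[Section~2]{bl}. Let $\varpi$ be the measure $r(r-1)(y-x)^{r-2}dx\,dy$ on $\{x<y\}$ if $r>1$, and the measure $dx$ on the diagonal $\{x=y\}$ if $r=1$. Then $(b-a)_+^r=\varpi\{a\le x\le y<b\}$. Let $\nu=2\mu\otimes\varpi$, and for $t=(\theta,x,y)$ put
\[
A_t=\{v:\theta^\top v\le x\},\quad B_t=\{v:\theta^\top v\le y\},\quad p_t=P(A_t),\quad q_t=Q(B_t).
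\]
By symmetry of $\mu$, we have $\Psi=2\iint_I(G_\theta^{-1}-F_\theta^{-1})_+^r$. Writing $\clip p$ for the point of $I$ nearest to $p$, Fubini's theorem gives
\begin{equation}\label{eq:rep}
\Psi(P,Q)=\int\phi(p_t,q_t)\,d\nu(t),\qquad
\phi(p,q)=\int_I\one\{q<u\le p\}\,du=(\clip p-\clip q)_+.
\end{equation}

\subsection{Related Work}

The closest results to ours are Theorem~3 and Corollaries~1--2 of \cite{mbw}; we know of no later improvement of these length bounds. Later work on inference for sliced distances has mainly concerned limit laws, under conditions on supports or moments \cite{goldfeld,rv,xi}. For point estimation without trimming, Tran \cite{tran} removed the logarithm from \cite[Theorem~2]{mbw} and found the minimax rates under fewer moments. Kato and Wang \cite{kw} studied estimation of the Wasserstein distance under a vanishing separation $\Gamma$. Their rate $n^{-1/2r}\wedge\Gamma^{1-r}n^{-1/2}$ for bounded distributions on the line reappears as a special case of \eqref{eq:rate} below. Distribution-function formulas such as \eqref{eq:rep} were used for computation in \cite{vmk}.

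The Hellinger modulus of continuity, which underlies our comparison with tailored intervals, is due to Donoho and Liu \cite{dl}. Cai, Low and Xia \cite{clx} benchmarked confidence intervals at individual parameter values in shape-constrained regression. Related notions of instance optimality have been studied for location estimation \cite{cv,wg} and for private estimation of a distribution in Wasserstein distance \cite{fmst}. Our impossibility result uses moment matching for the $\ell_1$ norm \cite{cl}, and the gap between identity testing and tolerant testing \cite{cjkl,kania}.

\section{Lower Bounds on the Confidence Interval Length}

Let $\med_{P,Q}\lambda(C)=\inf\{\ell:\Pp_{P,Q}(\lambda(C)\le\ell)\ge1/2\}$ be the median length of an interval $C$. Define the \emph{oracle length}
\[
L^*_{n,m}(P,Q)=\inf\big\{\med_{P,Q}\lambda(C): C\text{ is honest and uses samples of sizes }2n,2m\big\}.
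\]
The intervals in this infimum may be designed with knowledge of $(P,Q)$. An honest procedure $C$ is \emph{instance optimal} if, for some $K$ and all large sample sizes,
\begin{equation}\label{eq:io}
\med_{P,Q}\lambda(C)\le K\,L^*_{n/K,m/K}(P,Q)\qquad\text{for all }P,Q.
\end{equation}
The following two-point bound is standard.

\begin{lemma}\label{lem:two}
Suppose $nH^2(P,P')+mH^2(Q,Q')\le1/32$, and let $C$ have coverage $1-\alpha$ at $(P,Q)$ and at $(P',Q')$. Then $\med_{P,Q}\lambda(C)\ge|\sw_{r,\delta}(P,Q)-\sw_{r,\delta}(P',Q')|$.
\end{lemma}
\begin{proof}
The two laws of the data are within $1/4$ in total variation. Under $(P,Q)$, the interval therefore contains both values with probability at least $1-2\alpha-1/4>1/2$.
\end{proof}

For $b>0$, $s_1,s_2\in[0,\infty]$ and $0\le\Gamma\le b^{1/r}$, let
\[
\cO=\big\{(P,Q)\in\mathcal K_r(b)^2:\ \sj_{r,\delta/2}(P)\le s_1,\ \sj_{r,\delta/2}(Q)\le s_2,\ \sw_{r,\delta}(P,Q)\ge\Gamma\big\}.
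\]
As in the upper bounds of \cite{mbw}, regularity is measured at level $\delta/2$. Define
\begin{equation}\label{eq:rate}
\cR_n(s)=\frac{s^{1/r}}{\sqrt n}\wedge\Delta_n^{1/r}\wedge\frac{\Delta_n}{\Gamma^{r-1}},\qquad
\Delta_n=\frac b{\sqrt n}\times\begin{cases}\delta^{(1-r)/2},&r>1,\\ \log(1/\delta),&r=1,\end{cases}
\end{equation}
where the third term of the minimum is omitted if $\Gamma=0$.

\begin{theorem}\label{thm:lower}
Let $\delta\ge1/(n\wedge m)$. Every interval $C$ with coverage $1-\alpha$ over $\cO$ satisfies
\[
\sup_{(P,Q)\in\cO}\med_{P,Q}\lambda(C)\ge c\,\{\cR_n(s_1)+\cR_m(s_2)\},
\]
where $c>0$ depends only on $r,\delta_0,\delta$. It does not depend on $\delta$ if $r\ge2$, or if $r>1$ and either $\Gamma=0$ or $s_1=s_2=\infty$.
\end{theorem}

In particular, regularity of one distribution does not compensate for irregularity of the other. This remains true when the distance vanishes. Let $d=1$, $F^{-1}(u)=u$ and $G^{-1}(u)=u+\one\{u>1-\delta\}$, so that $\sw_{r,\delta}(P,Q)=0$. Reweighting the two components of $Q$ by $c/\sqrt m$ and applying Lemma~\ref{lem:two} gives $L^*_{n,m}(P,Q)\gtrsim m^{-1/2r}$. Thus, for $r>1$, the faster lengths stated and conjectured for this mixed case in \cite[Appendix~H]{mbw} require a further condition on $Q$ just outside $I$.

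\section{Finite-Sample Confidence Intervals}

Let $\hat P,\hat Q$ be the empirical measures of the first halves of the samples, which we call the \emph{pilot}. Quantities computed from the pilot carry a hat. Denote the second halves by $X_1,\dots,X_n$ and $Y_1,\dots,Y_m$, their empirical measures by $P_n,Q_m$, and the corresponding projected distribution functions by $F_{\theta,n},G_{\theta,m}$. Put $z=\sqrt{3\log(16/\alpha)}$.

The logarithms in \cite{mbw} come from confidence bands which hold simultaneously over quantile levels and directions. The next lemma lets us use pointwise bounds instead. It is a variant of the fact that twice an average of $p$-values is a $p$-value \cite{rusch,vw}.

\begin{lemma}\label{lem:avg}
On a $\sigma$-finite measure space, let $w\ge0$ be deterministic and integrable. Let $\tilde w\ge0$ be a jointly measurable random function with $\Pp(\tilde w_t<w_t)\le a$ for each $t$. Then $\Pp(\int w>2\int\tilde w)\le2a$.
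\end{lemma}
\begin{proof}
The variable $\int w\one\{\tilde w<w\}$ has mean at most $a\int w$, and it exceeds $\frac12\int w$ on the event in question. Apply Markov's inequality.
\end{proof}

We now build three intervals for $\Psi(P,Q)$ and intersect them.

\subsection{Confidence Intervals in General Dimension}

\paragraph{A Quantile Interval.} Let $u_n^\pm=u\pm z\sqrt{u(1-u)/n}$ and
\[
J_\theta(u)=\big[F_{\theta,n}^{-1}(u_n^-)-G_{\theta,m}^{-1}(u_m^+),\ F_{\theta,n}^{-1}(u_n^+)-G_{\theta,m}^{-1}(u_m^-)\big].
\]
Set $C^{(1)}=\R$ if $(n\wedge m)\delta<16z^2$, and otherwise
\[
C^{(1)}=\Big[\Psi(\hat P,\hat Q)\pm2\int\!\!\int_I\sup_{x\in J_\theta(u)}\big||x|^r-|\hat h_\theta(u)|^r\big|\,du\,d\mu(\theta)\Big].
\]

\paragraph{A Linearized Interval.} The interval $C^{(1)}$ ignores cancellation between errors at different levels and directions. To capture it, we linearize \eqref{eq:rep} at the pilot. Let $\hat s_t=\one\{\hat q_t<\hat p_t\}$, which vanishes outside a bounded set of $t$. Let $\clip p_a$ equal $p$ if $a\in I$, and $\clip a$ otherwise. Define the surrogate
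\[
\ell^{(2)}_t(p,q)=\hat s_t\big(\clip p_{\hat p_t}-\clip q_{\hat q_t}\big).
\]
It is affine in $(p,q)$, so $\int\ell_t^{(2)}(p_t,q_t)\,d\nu=Pf-Qg$, where
\[
f(v)=\int\hat s_t\clip{\one_{A_t}(v)}_{\hat p_t}d\nu(t),\qquad g(v)=\int\hat s_t\clip{\one_{B_t}(v)}_{\hat q_t}d\nu(t)
\]
are bounded functions determined by the pilot. For $N\ge2$ numbers with mean $\bar Z$ and unbiased sample variance $S^2$, let
\[
\mathrm{EB}(Z_1,\dots,Z_N;R)=\Big[\bar Z\pm\Big(z\sqrt{2S^2/N}+\frac{7z^2R}{3(N-1)}\Big)\Big].
\]
If the $Z_i$ are i.i.d.\ in an interval of length $R$, this empirical Bernstein interval contains $\E Z_1$ with probability at least $1-4e^{-z^2}$ \cite[Theorem~4]{mp}. Let $T_P^{(2)}=\mathrm{EB}(f(X_1),\dots,f(X_n);\osc(f;\R^d))$, and define $T_Q^{(2)}$ likewise from $g$ and the $Y_i$. With $\mathrm{Box}_t=[P_n(A_t)\pm z/\sqrt n]\times[Q_m(B_t)\pm z/\sqrt m]$, set, for $k=2$,
\begin{equation}\label{eq:sur}
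C^{(k)}=T_P^{(k)}-T_Q^{(k)}+[-\hat R_k,\hat R_k],\qquad
\hat R_k=2\int\sup_{\mathrm{Box}_t}\big|\phi-\ell_t^{(k)}\big|\,d\nu(t).
\end{equation}
Sums and differences of intervals are taken elementwise.

\subsection{A Refinement in Dimension One}

When $d=1$, we leave the trimming unlinearized and take $\ell_t^{(3)}(p,q)=\hat s_t(\clip p-\clip q)$. Every half-line $A$ satisfies $\clip{P(A)}=\delta+\int_I\one_A(F^{-1}(u))du$. Hence, now with $f=\int\hat s_t\one_{A_t}d\nu$ and $g=\int\hat s_t\one_{B_t}d\nu$,
\[
\int\ell_t^{(3)}(p_t,q_t)\,d\nu=\int_If(F^{-1}(u))\,du-\int_Ig(G^{-1}(u))\,du.
\]
The ranks at which the population trimming cuts the sample are unknown. In the spirit of Berger and Boos \cite{bb}, we try all plausible ranks. Let $T_P^{(3)}$ be the convex hull of the intervals
\begin{equation}\label{eq:ranks}
(1-2\delta)\,\mathrm{EB}\big(f(X_{(i+1)}),\dots,f(X_{(j)});\ \osc(f;[X_{(i)},X_{(j+1)}])\big)
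\end{equation}
over all integers $i,j$ with $|i-n\delta|\vee|j-n(1-\delta)|\le z\sqrt n$. Define $T_Q^{(3)}$ likewise, and $C^{(3)}$ by \eqref{eq:sur}. If $d\ge2$, or if $\delta\wedge(1-2\delta)<3z/\sqrt{n\wedge m}$, set $C^{(3)}=\R$. Our final interval is
\[
C_{nm}=\big\{s\ge0:(1-2\delta)s^r\in C^{(1)}\cap C^{(2)}\cap C^{(3)}\big\}.
\]

\begin{proposition}\label{prop:cov}
The interval $C_{nm}$ is honest for all $n,m\ge2$.
\end{proposition}

\subsection{Bounds on the Confidence Interval Length}

We begin with the worst-case length.

\begin{theorem}\label{thm:upper}
Let $\epsilon\in(0,1)$. There is a constant $K$, depending only on $r,\alpha,\epsilon,\delta_0$, such that if $\delta\ge K/(n\wedge m)$ and $(P,Q)\in\cO$, then with probability at least $1-\epsilon$,
\[
\lambda(C_{nm})\le K\{\cR_n(s_1+\varepsilon_n)+\cR_m(s_2+\varepsilon_m)\},\qquad\varepsilon_n=b\,\delta^{1-r}e^{-n\delta/240}.
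\]
If $(n\wedge m)\delta^2\ge Kd$, the same bound holds with $\varepsilon_n=\varepsilon_m=0$.
\end{theorem}

This matches Theorem~\ref{thm:lower} whenever $s_1,s_2$ exceed the exponentially small terms $\varepsilon_n,\varepsilon_m$, and for all $s_1,s_2$ once $(n\wedge m)\delta^2\ge Kd$. For comparison, Corollary~1 of \cite{mbw}, based on $N$ sampled directions, requires $\delta\gtrsim(n\wedge m)^{-1/2}$. Its bound for finite $s_1,s_2$ carries an extra factor $\sqrt{\log(N/\epsilon)/\delta}$ or $\sqrt{\log((n\wedge m)N/\epsilon)}$, of which the first is a constant when $d=1$ and $\delta$ is fixed.

Our main result concerns individual pairs. For $0<\kappa<\delta$, define the \emph{edge term}
\[
\cE_\kappa(P,Q)=\kappa\sum_{a\in\{\delta,1-\delta\}}\int\zeta_\theta(a)\,\big\{|h_\theta(a)|+\zeta_\theta(a)\big\}^{r-1}d\mu(\theta),
\]
where $\zeta_\theta(a)=F_\theta^{-1}(a+\kappa)-F_\theta^{-1}(a-\kappa)+G_\theta^{-1}(a+\kappa)-G_\theta^{-1}(a-\kappa)$.

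\begin{theorem}\label{thm:local}
Let $\epsilon\in(0,1)$. There is a constant $K_0$, depending only on $r,\alpha,\epsilon,\delta$, with the following property. Put $K=K_0d^4$ and $\kappa=\sqrt{K/n}$, and let $m\ge n>K/\delta^2$. Then for all distributions $P,Q$ on $\R^d$, each of the following holds with probability at least $1-\epsilon$.
\begin{enumerate}
\item[(i)] In every dimension,
\[
\lambda(C_{nm})\le K\Big\{L^*_{n/K,m/K}(P,Q)+\cE_\kappa^{1/r}(P,Q)\wedge\frac{\cE_\kappa(P,Q)}{\sw_{r,\delta}^{r-1}(P,Q)}\Big\},
\]
where the ratio is omitted if $\sw_{r,\delta}(P,Q)=0$.
\item[(ii)] If $d=1$, then $\lambda(C_{nm})\le K\,L^*_{n/K,n/K}(P,Q)$.
\end{enumerate}
\end{theorem}

Part (ii) gives \eqref{eq:io} for $d=1$ whenever $m/n$ is bounded. To interpret part (i), fix any pair $(P,Q)$. The function $u\mapsto\int(F_\theta^{-1}+G_\theta^{-1})(u)\,d\mu(\theta)$ is monotone, hence differentiable almost everywhere. It follows that $\cE_\kappa=O(\kappa^2)=O(1/n)$ for almost every $\delta$. For such $\delta$, if the distance is positive, part (i) reads
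\[
\lambda(C_{nm})\le K\,L^*_{n/K,m/K}(P,Q)+O(1/n),
\]
with an implied constant depending on $P,Q$ and $K,\delta,r$.

\section{The Limits of Adaptation}

It is natural to expect that the edge term is an artifact of the linearization, as it is when $d=1$. This is not so.

\begin{theorem}\label{thm:imp}
Let $d\ge2$, let $\mu$ be uniform, and let $\delta$ be rational. For every $K\ge1$, all sufficiently large $n$, and every honest interval $C$ based on two samples of size $2n$, there are finitely supported $P,Q$ such that
\[
\med_{P,Q}\lambda(C)>K\,L^*_{n/K,n/K}(P,Q).
\]
\end{theorem}

Thus, for uniform $\mu$, rational $\delta$, equal sample sizes and any $r\ge1$, an instance-optimal interval exists if and only if $d=1$.

The obstruction comes from the function $\phi$, which has both convex and concave kinks at the trimming levels. In the plane, kinks from neighbouring directions can be made to cancel, so that $\Psi$ behaves locally like an $\ell_1$ norm of the atom weights. A tailored interval then only needs to test a simple hypothesis, whereas a universal one must estimate this norm.

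\section{Conclusion and Discussion}

We have given one honest interval which is minimax optimal without logarithmic loss, instance optimal on the line, and instance optimal up to an edge term in higher dimensions, where exact instance optimality is impossible.

Some questions remain. We have not decided whether \eqref{eq:io} is attainable for $d=1$ with very unequal sample sizes, and Theorem~\ref{thm:imp} does not cover irrational $\delta$. For $r<2$, Theorems~\ref{thm:lower} and~\ref{thm:upper} do not match in every regime as $\delta\to0$. Finally, we have not tried to optimize the constants or the cost of computing $C^{(2)}$.

\appendix

\section{Preliminary Technical Results}

\paragraph{Passing to $r$-th Roots.} Write $\Psi=\Psi(P,Q)$ and $\chi(\rho)=\rho(\Psi+\rho)^{1/r-1}$, with $\chi(0)=0$. The function $\chi$ is nondecreasing and $\chi(\rho)/\rho$ is nonincreasing. Hence $\chi$ is subadditive and $\chi(a\rho)\le a\chi(\rho)$ for $a\ge1$. Also $\chi(\rho)\le\rho^{1/r}\wedge\rho\Psi^{1/r-1}$. For $x>y\ge0$, the difference $x^{1/r}-y^{1/r}$ lies between $1/r$ and $1$ times $(x-y)x^{1/r-1}$. Therefore
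\begin{align}
&C^{(k)}\subseteq[\Psi\pm\rho]\text{ for some }k\quad\Longrightarrow\quad\lambda(C_{nm})\le2(1-2\delta)^{-1/r}\chi(\rho),\label{eq:root1}\\
&\chi\big(|\Psi(P',Q')-\Psi|\big)\le r\,|\sw_{r,\delta}(P',Q')-\sw_{r,\delta}(P,Q)|.\label{eq:root2}
\end{align}

\paragraph{Empirical Processes.} Half-spaces have VC dimension $d+1$. By \cite[Theorem~8.3.23]{versh}, for a universal constant $c$,
\begin{equation}\label{eq:vc}
\E\|P_n-P\|_{\mathcal H}\le c\sqrt{d/n}.
\end{equation}
For a fixed $\theta$, we may write $\theta^\top X_i=F_\theta^{-1}(U_i)$ with i.i.d.\ uniform $U_i$. If $\U_n$ is their empirical distribution function, then $F_{\theta,n}^{-1}=F_\theta^{-1}\circ\U_n^{-1}$. Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\Pp\big(\pm(\U_n(u)-u)\ge x\big)\le\exp\{-nx^2/(2u(1-u)+2x/3)\}.
\end{equation}

\begin{lemma}\label{lem:lin}
Let $M$ be a distribution on a Borel set $\mathcal X$, and let $f$ be bounded and measurable. Put $\sigma^2=\Var_Mf$ and $R=\osc(f;\mathcal X)$. Then
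\[
\sigma/\sqrt n+R/n\le4\sup\{|M'f-Mf|:M'(\mathcal X)=1,\ H^2(M,M')\le2/n\}.
\]
\end{lemma}
\begin{proof}
Mixing $M$ with a point mass of weight $1/n$ shows that the supremum is at least $R/(2n)$. This suffices if $R/n\ge\sigma/\sqrt n$. Otherwise $1+(f-Mf)/(\sigma\sqrt n)$ is a density with respect to $M$. It has $\chi^2$-divergence $1/n$ from $M$ and moves the mean of $f$ by $\sigma/\sqrt n$.
\end{proof}

The next lemma provides $d+1$ bounded functions, one of which correlates with any given half-space. Its use of radial isotropy follows Forster \cite{forster}.

\begin{lemma}\label{lem:forster}
For every $P$ on $\R^d$, there are functions $\xi_0,\dots,\xi_d$ with $|\xi_j|\le1$ and $P\xi_j=0$ such that every closed half-space $A$ with $P(A)\in I$ satisfies
\[
\max_j|P(\xi_j\one_A)|\ge\gamma_d:=\frac{\delta}{2(d+1)^{3/2}}.
\]
\end{lemma}
\begin{proof}
Let $X\sim P$, let $Z$ be an independent standard Gaussian vector, and put $V=(X+\sigma Z,1)\in\R^{d+1}$ for $\sigma>0$. The law of $V$ gives zero mass to every proper linear subspace. For such laws, Tyler's scatter functional exists \cite{dps,tyler}: there is an invertible matrix $M$ such that $U_\sigma=MV/\|MV\|$ satisfies $\E U_\sigma U_\sigma^\top=\mathrm{Id}/(d+1)$.

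The event $\{X+\sigma Z\in A\}$ has the form $\{W\ge0\}$, where $W=w^\top U_\sigma$ for a unit vector $w$. If its probability is $p$, then, since $|W|\le1$,
\[
\Cov(W,\one\{W\ge0\})=(1-p)\E W_++p\,\E W_-\ge\bar p\,\E W^2=\bar p/(d+1).
\]
Let $\xi$ be a weak limit in $L^2(P)$ of $\E[U_\sigma\mid X]$ along a sequence $\sigma\to0$; we may take $\|\xi\|\le1$ pointwise. If $P(\partial A)=0$, then $\one_A(X+\sigma Z)\to\one_A(X)$ almost surely, and so
\[
\|\Cov_P(\xi,\one_A)\|\ge\{P(A)\wedge(1-P(A))\}/(d+1).
\]
Every closed half-space is a decreasing limit of such half-spaces, so this holds for all $A$. Take the $\xi_j$ to be the coordinates of $(\xi-P\xi)/2$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:cov}.} Condition on the pilot. If $u_n^-<\U_n(u)<u_n^+$, then $F_{\theta,n}^{-1}(u_n^-)\le F_\theta^{-1}(u)\le F_{\theta,n}^{-1}(u_n^+)$. When $(n\wedge m)\delta\ge16z^2$, \eqref{eq:bern} thus gives $\Pp(h_\theta(u)\notin J_\theta(u))\le4e^{-z^2/3}=\alpha/4$. By Lemma~\ref{lem:avg} with $w=\big||h|^r-|\hat h|^r\big|$, the interval $C^{(1)}$ misses $\Psi$ with probability at most $\alpha/2$.

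By Hoeffding's inequality, $\Pp((p_t,q_t)\notin\mathrm{Box}_t)\le4e^{-2z^2}$. Lemma~\ref{lem:avg} then gives $|\Psi-\int\ell_t^{(k)}(p_t,q_t)d\nu|\le\hat R_k$, except with probability $8e^{-2z^2}$. The interval $T_P^{(2)}$ misses $Pf$ with probability at most $4e^{-z^2}$.

For $T_P^{(3)}$, take $i=n\U_n(\delta)$ and $j=n\U_n(1-\delta)$. These ranks are admissible in \eqref{eq:ranks}, except with probability $4e^{-2z^2}$. Given which $U_l$ fall in $I$, those that do are i.i.d.\ uniform on $I$. Moreover, $[X_{(i)},X_{(j+1)}]\supseteq[F^{-1}(\delta),F^{-1}(1-\delta)]$. Hence $T_P^{(3)}$ misses $\int_If\circ F^{-1}$ with probability at most $4e^{-2z^2}+4e^{-z^2}$. The same bounds hold for $Q$. Each of $C^{(2)},C^{(3)}$ therefore misses $\Psi$ with probability at most $24e^{-z^2}\le\alpha/4$.\qed

\section{Proof of Theorem~\ref{thm:lower}}

Constants depend on $r,\delta_0$. By symmetry, it suffices to prove the bound $\cR_n(s)$ for $s=s_1>0$. Choose a vector $v$ with $\int|\theta^\top v|^rd\mu=1$. The embedding $x\mapsto xv$ preserves $\sw$, $\sj$ and the moment condition, so we may take $d=1$.

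\paragraph{Construction.} Let $c_0=1-2\delta_0$. Given $\tau\in[\delta,\delta_0]$, $0\le w\le c_0\tau$ and $0<B\le b^{1/r}$, put $A=B/\sqrt{3\tau}$ and $e=(c_0/8)\sqrt{\tau/n}\le c_0\tau/8$. Let $Q$ be the point mass at $-\Gamma$. Let $P$ have mass $\tau$ at $A$, mass $w$ spread uniformly on $[0,A]$, and its remaining mass, which is at least $1/2$, at $0$. Obtain $P'$ by moving mass $e$ from $0$ to $A$. Then $H^2(P,P')\le2e^2/\tau\le1/(32n)$.

Since $\tau+w+e\le3\tau$, both $P$ and $P'$ lie in $\mathcal K_r(b)$. If $w>0$, both have $\sj_{r,\delta/2}\le2B^rw^{1-r}$. Both are at distance at least $\Gamma$ from $Q$, and $Q\in\mathcal K_r(b)$ has $\sj_{r,\delta/2}(Q)=0$.

Put $\ell=\tau-\delta+w+e$. Since $\tau+w+e\le1-\delta$,
\[
\Psi(P',Q)-\Psi(P,Q)=e\{(A+\Gamma)^r-\Gamma^r\}\ge eA(A+\Gamma)^{r-1},\qquad
\Psi(P',Q)\le\Gamma^r+\ell(A+\Gamma)^r.
\]
As $eA\asymp B/\sqrt n$, the two distances differ by at least a constant times
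\begin{equation}\label{eq:sep}
\frac B{\sqrt n}\Big\{(1+A/\Gamma)\wedge\ell^{-1/r}\Big\}^{r-1}.
\end{equation}
By Lemma~\ref{lem:two}, it remains to choose the parameters.

\paragraph{Case 1: $r=1$ or $s\le2b(c_0\delta_0)^{1-r}$.} Take $\tau=\delta_0$, $w=c_0\delta_0$ and $B^r=b\wedge(sw^{r-1}/2)$. Then \eqref{eq:sep} is at least $B/\sqrt n$. This is $\gtrsim\cR_n(s)$ if $r>1$, and $\gtrsim\cR_n(s)/\log(1/\delta)$ if $r=1$.

\paragraph{Case 2: $r>1$ and $s>2b(c_0\delta_0)^{1-r}$.} Take $B^r=b$, $w=(2b/s)^{1/(r-1)}$ and $\tau=\delta\vee(w/c_0)$, so that $Bw^{-(r-1)/r}\asymp s^{1/r}$. If $\tau=\delta$, which includes the case $s=\infty$, then $\ell=w+e$ and
\[
\frac B{\sqrt n}e^{-(r-1)/r}\asymp\Delta_n^{1/r},\qquad\frac B{\sqrt n}A^{r-1}\asymp\Delta_n.
\]
Thus \eqref{eq:sep} is $\gtrsim\cR_n(s)$. If $\tau>\delta$, then $\ell\asymp w\asymp\tau$ and $A/\Gamma\gtrsim w^{-1/2}$. When $r\ge2$ or $\Gamma=0$, it follows that \eqref{eq:sep} is $\gtrsim s^{1/r}/\sqrt n$. Otherwise the same holds with a constant depending on $\delta$, because $w\ge c_0\delta$.\qed

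\section{Proof of Theorem~\ref{thm:upper}}

Constants depend on $r,\alpha,\epsilon,\delta_0$. Unlabelled integrals, and the norm $\|\cdot\|_r$, are taken with respect to $\mu\otimes\lambda|_I$.

\paragraph{Step 1: Reduction.} Let $D^P_\theta(u)$ be the largest distance from $F_\theta^{-1}(u)$ to the three numbers $\hat F_\theta^{-1}(u)$ and $F_{\theta,n}^{-1}(u_n^\pm)$. Define $D^Q$ likewise, and put
\[
D=D^P+D^Q,\quad W=|h|+D,\quad\rho_P=\int W^{r-1}D^P,\quad\rho_Q=\int W^{r-1}D^Q,\quad\rho=\rho_P+\rho_Q.
\]
The point $\hat h$ and all points of $J$ lie within $D$ of $h$, so $C^{(1)}\subseteq[\Psi\pm5r\rho]$. Since $\rho\ge\|D\|_r^r$, H\"older's inequality gives $\rho_P\lesssim(\Psi+\rho)^{1-1/r}\|D^P\|_r$. By \eqref{eq:root1},
\[
\lambda(C_{nm})\lesssim\frac{\rho_P+\rho_Q}{(\Psi+\rho)^{1-1/r}}
\lesssim\sum_{S\in\{P,Q\}}\Big(\|D^S\|_r\wedge\rho_S^{1/r}\wedge\frac{\rho_S}{\Gamma^{r-1}}\Big).
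\]
By Markov's inequality and symmetry, the first claim follows once we show that
\begin{equation}\label{eq:goal}
\E\|D^P\|_r^r\lesssim(s_1+\varepsilon_n)n^{-r/2},\qquad\E\rho_P\lesssim\Delta_n.
\end{equation}

\paragraph{Step 2: Order Statistics.} Fix $\theta$ and $u\in(\delta,1-\delta)$. Each of the three numbers defining $D^P$ has the form $F_\theta^{-1}(V)$, where $V$ is a uniform empirical quantile at a level $u'$ with $|u'-u|\le z\sqrt{\bar u/n}\le\bar u/4$. It suffices to bound the contribution of one of them. By \eqref{eq:bern}, $\Pp(|V-u'|\ge x)\le2\exp\{-nx^2/(3\bar u+3x)\}$. With $N_u=[u\pm\bar u/2]$, this gives
\begin{equation}\label{eq:tail}
\Pp\big(|V-u|\ge y\sqrt{\bar u/n}\big)\lesssim e^{-y/3},\qquad\Pp(V\notin N_u)\le2e^{-n\bar u/60}.
\end{equation}

Let $b_\theta^2=\E(\theta^\top X)^2\vee\E(\theta^\top Y)^2$, so that $\int b_\theta^rd\mu\le2b$. Markov's inequality gives $|F_\theta^{-1}(v)|\vee|G_\theta^{-1}(v)|\le b_\theta\bar v^{-1/2}$. The variable $V$ is $\mathrm{Beta}(i,n+1-i)$, with both parameters at least $3n\bar u/4$. For $q=\lceil r\rceil$, we have $\E V^{-q}=\prod_{l=1}^q\frac{n+1-l}{i-l}\lesssim\bar u^{-q}$ once $n\delta$ is large, and likewise for $1-V$. Hence
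\begin{equation}\label{eq:mom}
\E W_\theta(u)^{2r}\lesssim b_\theta^{2r}\bar u^{-r}.
\end{equation}
By \eqref{eq:tail}, \eqref{eq:mom} and Cauchy--Schwarz, the event $\{V\notin N_u\}$ contributes to either expectation in \eqref{eq:goal} at most a constant times
\[
b\int_I\bar u^{-r/2}e^{-n\bar u/120}du\lesssim b\,\delta^{-r/2}n^{-1}e^{-n\delta/120}\lesssim(\varepsilon_nn^{-r/2})\wedge\Delta_n.
\]
We may therefore replace $V$ by its projection $\tilde V$ onto $N_u$.

\paragraph{Step 3: The Main Terms.} We have
\[
\tilde D:=|F_\theta^{-1}(\tilde V)-F_\theta^{-1}(u)|\le\int_{N_u}\one\{|v-u|\le|V-u|\}\,dF_\theta^{-1}(v).
\]
Let $k(u,v)=\exp\{-|u-v|\sqrt{n/\bar u}/6\}\one\{v\in N_u\}$. On its support $\bar u\asymp\bar v$ and $\bar v>\delta/2$, and we have $\int_Ik(u,v)du\lesssim\sqrt{\bar v/n}$. If $s_1<\infty$, H\"older's inequality and \eqref{eq:tail} give
\[
\E\tilde D^r\lesssim(\bar u/n)^{(r-1)/2}\int_0^1k(u,v)\,[(F_\theta^{-1})'(v)]^r\,dv.
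\]
Integrating over $u$ and $\theta$ yields $\int\E\tilde D^r\lesssim s_1n^{-r/2}$.

Next, \eqref{eq:tail}, \eqref{eq:mom} and Cauchy--Schwarz give
\[
\E[W^{r-1}\tilde D]\lesssim(b_\theta\bar u^{-1/2})^{r-1}\int_0^1k(u,v)\,dF_\theta^{-1}(v).
\]
The set $\{v:\bar v\ge y\}$ has $dF_\theta^{-1}$-measure $\lesssim b_\theta y^{-1/2}$. Splitting the range of $\bar v$ dyadically, we obtain
\[
\int_I\E[W^{r-1}\tilde D]\,du\lesssim\frac{b_\theta^{r-1}}{\sqrt n}\int_{\bar v>\delta/2}\bar v^{1-r/2}dF_\theta^{-1}(v)
\lesssim\frac{b_\theta^r}{\sqrt n}\sum_{l\ge1:\,2^{-l}\ge\delta/4}2^{l(r-1)/2}.
\]
Integrating over $\theta$ completes the proof of \eqref{eq:goal}.

\paragraph{Step 4: Removing $\varepsilon_n$.} If $(n\wedge m)\delta^2\ge Kd$, then by \eqref{eq:vc}, with probability at least $1-\epsilon/2$, all four empirical measures are within $\delta/4$ of their targets in $\|\cdot\|_{\mathcal H}$. On this event, for all $\theta$ and $u$, the three numbers defining $D^P$ lie between $F_\theta^{-1}(u-\bar u/2)$ and $F_\theta^{-1}(u+\bar u/2)$, and similarly for $D^Q$. They then equal their projected versions, and only the bounds of Step~3 are needed.\qed

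\section{Proof of Theorem~\ref{thm:local}}

Constants depend on $r,\alpha,\epsilon,\delta$, but not on $K_0$, which is chosen last. Let
\[
\omega=\sup\big\{|\Psi(P',Q')-\Psi|:\ nH^2(P,P')\vee mH^2(Q,Q')\le K/64\big\}.
\]
Define $\omega'$ in the same way with $m$ replaced by $n$; it allows Hellinger radius $\kappa/8$ for both distributions. By Lemma~\ref{lem:two} and \eqref{eq:root2}, $\chi(\omega)\le rL^*_{n/K,m/K}$ and $\chi(\omega')\le rL^*_{n/K,n/K}$. By \eqref{eq:root1}, it suffices to prove that, with probability at least $1-\epsilon$ in each case and for a constant $c$,
\begin{equation}\label{eq:aim}
C^{(2)}\subseteq[\Psi\pm c\,d\,(\omega+\cE_\kappa)],\qquad\text{and, if }d=1,\quad C^{(3)}\subseteq[\Psi\pm c\,\omega'].
\end{equation}

\paragraph{Step 0: Setup.} Let $\eta=c_1\sqrt{d/n}$, where $c_1\ge6z$ is a large constant. Let $\Omega$ be the event that all four empirical measures are within $\eta/6$ of their targets in $\|\cdot\|_{\mathcal H}$. By \eqref{eq:vc}, $\Pp(\Omega)\ge1-\epsilon/2$. On $\Omega$, every point of $\mathrm{Box}_t$ is within $\eta/3$ of $(p_t,q_t)$ in each coordinate. For $x>0$, define
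\begin{align*}
\cD(x)&=\{t:|p_t-q_t|\le x,\ \dist(p_t,I)\le x\},\\
\cB(x)&=\{t:q_t\le p_t+x,\ \dist(p_t,\partial I)\wedge\dist(q_t,\partial I)\le x\}.
\end{align*}
These sets locate the diagonal kinks and the boundary kinks of $\phi$.

\paragraph{Step 1: The Surrogate Errors.} Suppose $(\hat p_t,\hat q_t)$ and $(p,q)$ are both within $x/3$ of $(p_t,q_t)$ in each coordinate. We claim that
\begin{equation}\label{eq:rem}
|\phi-\ell_t^{(3)}|(p,q)\le3x\,\one_{\cD(x)}(t),\qquad|\phi-\ell_t^{(2)}|(p,q)\le3x\,\one_{\cD(x)\cup\cB(x)}(t).
\end{equation}
All three functions are $1$-Lipschitz in each argument and agree at $(\hat p_t,\hat q_t)$, which gives the bound $3x$.

If $|p_t-q_t|>2x/3$, then $p-q$ and $\hat p_t-\hat q_t$ have the same sign, so $\phi=\ell_t^{(3)}$. If $|p_t-q_t|\le2x/3$ and $t\notin\cD(x)$, then $p$ and $q$ lie outside $I$ on the same side, so both functions vanish. Finally, if $t\notin\cB(x)$, then either $\hat s_t=0$, or both $p_t$ and $q_t$ are farther than $x$ from $\partial I$. In both cases $\ell_t^{(2)}(p,q)=\ell_t^{(3)}(p,q)$. This proves \eqref{eq:rem}.

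\paragraph{Step 2: The Mass of the Kinks.} Put $\varsigma=2\eta/\gamma_d\lesssim d^2/\sqrt n$, so that $\eta\le\varsigma\le\kappa/8$ for large $K_0$. Let $t=(\theta,x,y)\in\cB(\varsigma)$, and suppose $|p_t-a|\le\varsigma$ for some $a\in\partial I$. Then
\[
F_\theta^{-1}(a-\kappa)\le x\le F_\theta^{-1}(a+\kappa),\qquad y\le G_\theta^{-1}(a+\kappa).
\]
Thus $x$ lies in an interval of length at most $\zeta_\theta(a)$, and $0\le y-x\le|h_\theta(a)|+\zeta_\theta(a)$. Such pairs have $\varpi$-measure at most $r\zeta_\theta(a)\{|h_\theta(a)|+\zeta_\theta(a)\}^{r-1}$. The case $|q_t-a|\le\varsigma$ is symmetric. Hence $\varsigma\,\nu(\cB(\varsigma))\lesssim\cE_\kappa$.

To bound the diagonal kinks, let $P_j^\pm$ have density $1\pm\varsigma\xi_j$ with respect to $P$, with $\xi_j$ from Lemma~\ref{lem:forster}. Then $H(P,P_j^\pm)\le\varsigma$. Put $e_{tj}=\varsigma|P(\xi_j\one_{A_t})|\le\varsigma$. By \eqref{eq:rep},
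\[
2\omega\ge\Psi(P_j^+,Q)+\Psi(P_j^-,Q)-2\Psi
=\int\big\{\phi(p_t+e_{tj},q_t)+\phi(p_t-e_{tj},q_t)-2\phi(p_t,q_t)\big\}\,d\nu.
\]
On $\cB(\varsigma)$, the integrand is at least $-\varsigma$. Off $\cB(\varsigma)$, it vanishes if $q_t>p_t+\varsigma$ or $p_t\notin I$, and otherwise equals $(e_{tj}-|p_t-\clip{q_t}|)_+$. Every $t\in\cD(\eta)\setminus\cB(\varsigma)$ has $p_t\in I$ and $|p_t-\clip{q_t}|\le\eta$. By Lemma~\ref{lem:forster}, it also has $e_{tj}\ge2\eta$ for some $j$. Summing over $j$ gives
\[
\eta\,\nu(\cD(\eta)\setminus\cB(\varsigma))\le(d+1)\{2\omega+\varsigma\,\nu(\cB(\varsigma))\}.
\]
We conclude that
\begin{equation}\label{eq:kink}
\Xi:=\eta\,\nu(\cD(\eta)\cup\cB(\eta))\lesssim d\,(\omega+\cE_\kappa).
\end{equation}

\paragraph{Step 3: Proof of Part (i).} On $\Omega$, \eqref{eq:rem} gives $\hat R_2\le6\Xi$. It also gives $|\Psi(P',Q')-(P'f-Q'g)|\le3\Xi$ whenever $H(P,P')\vee H(Q,Q')\le\eta/3$. Hence $|P'f-Pf|\le\omega+6\Xi$ whenever $H^2(P,P')\le2/n$. By Lemma~\ref{lem:lin},
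\[
\sqrt{\Var_Pf/n}+\osc(f;\R^d)/n\lesssim\omega+\Xi.
\]
Conditionally on the pilot, apply Chebyshev's inequality to the sample mean and Markov's inequality to the sample variance. With probability at least $1-\epsilon/4$, all of $T_P^{(2)}$ lies within a constant times the left-hand side of $Pf$. The same argument applies to $T_Q^{(2)}$, with $m\ge n$ in place of $n$. Together with \eqref{eq:kink}, this proves the first inclusion in \eqref{eq:aim}.

\paragraph{Step 4: Diagonal Kinks in Dimension One.} From now on $d=1$. We show that for every constant $c_2\ge1$ and all sufficiently large $K_0$,
\begin{equation}\label{eq:kink1}
x\,\nu(\cD(x))\le4\omega',\qquad x=c_2\eta.
\end{equation}
Put $\varsigma'=12x/\delta$. For large $K_0$, we have $\varsigma'\le\kappa/8$ and, since $n>K$, also $x\le(\delta/4)\wedge(1-2\delta)$. Let $P^\pm$ and $Q^\pm$ be the laws of $F^{-1}(U^\pm)$ and $G^{-1}(U^\pm)$, where $U^\pm$ has density $1\pm\varsigma'(1-2u)$. They are within $\varsigma'$ of $P$ and $Q$ in Hellinger distance. For $\theta\in\{-1,1\}$,
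\[
P^\pm(A_t)=p_t\pm\theta\varsigma'p_t(1-p_t),\qquad Q^\pm(B_t)=q_t\pm\theta\varsigma'q_t(1-q_t).
\]
Since $\phi(p,q)=\int_I\one\{u\le p\}\one\{q<u\}du$, we obtain
\begin{align*}
4\omega'&\ge\Psi(P^+,Q^-)+\Psi(P^-,Q^+)-\Psi(P^+,Q^+)-\Psi(P^-,Q^-)\\
&=\int\lambda\Big(I\cap[p_t\pm\varsigma'p_t(1-p_t)]\cap[q_t\pm\varsigma'q_t(1-q_t)]\Big)\,d\nu(t).
\end{align*}
For $t\in\cD(x)$, both half-widths are at least $3x$. Both intervals then contain $[p_t\pm2x]$, which meets $I$ in length at least $x$. This proves \eqref{eq:kink1}.

\paragraph{Step 5: The Trimmed Means.} Condition on the pilot. Write $\Lambda(P)=\int_If\circ F^{-1}$, and for a large constant $c_2$ let
\[
\omega_1=\sup\{|\Lambda(P')-\Lambda(P)|:H(P,P')\le c_2\eta/3\}.
\]
We show that $T_P^{(3)}\subseteq[\Lambda(P)\pm c\,\omega_1]$ with probability at least $1-\epsilon/4$. Adding a constant to $f$ shifts both sides equally, so assume $\Lambda(P)=0$. Put $\psi=f\circ F^{-1}$.

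Let $M_{uv}$ be the law of $F^{-1}(U)$ for $U$ uniform on $(u,v)$, so that $P=uM_{0u}+(v-u)M_{uv}+(1-v)M_{v1}$. Call $(u,v)$ admissible if $|u-\delta|\vee|v-(1-\delta)|\le\eta$. For such a pair, and any law $M'$ on $[F^{-1}(u),F^{-1}(v)]$, let
\[
P'=\delta M_{0u}+(1-2\delta)M'+\delta M_{v1}.
\]
The three components are ordered, so $\Lambda(P')=(1-2\delta)M'f$. Also $H(P,P')\lesssim\eta+H(M_{uv},M')$. Taking $M'=M_{uv}$ shows that
\begin{equation}\label{eq:shift}
\Big|\int_u^v\psi\Big|\lesssim\omega_1\qquad\text{for all admissible }(u,v).
\end{equation}
Now take $(u,v)=(\delta-\eta,1-\delta+\eta)$, and put $I^+=[u,v]$ and $\mathcal X=[F^{-1}(u),F^{-1}(v)]$. Lemma~\ref{lem:lin} applied to $M_{uv}$, together with \eqref{eq:shift}, gives
\begin{equation}\label{eq:var}
\sqrt{S_+/n}+\osc(f;\mathcal X)/n\lesssim\omega_1,\qquad S_+=\int_{I^+}\psi^2.
\end{equation}

Write $X_l=F^{-1}(U_l)$. By symmetrization and Doob's maximal inequality for the ordered Rademacher sums, the variable
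\[
Z=\sup_{(u,v]\subseteq I^+}\Big|\int_{(u,v]}\psi\,d(\U_n-\lambda)\Big|
\]
has mean at most $8\sqrt{S_+/n}$. By Markov's inequality and \eqref{eq:vc}, with probability at least $1-\epsilon/4$ we therefore have
\[
Z\lesssim\sqrt{S_+/n},\qquad\int_{I^+}\psi^2d\U_n\lesssim S_+,\qquad\sup_u|\U_n(u)-u|\le\eta/6.
\]
On this event, consider any $i,j$ in \eqref{eq:ranks}. Then $j-i\asymp n$, the pair $(U_{(i)},U_{(j)})$ is admissible, and $[X_{(i)},X_{(j+1)}]\subseteq\mathcal X$. The sample mean in \eqref{eq:ranks} equals $\frac n{j-i}\int_{(U_{(i)},U_{(j)}]}\psi\,d\U_n$, whose absolute value is $\lesssim\omega_1+Z$ by \eqref{eq:shift}. The sample variance is $\lesssim S_+$. The claim follows from \eqref{eq:var}. The same argument applies to $T_Q^{(3)}$, since $m\ge n$.

\paragraph{Step 6: Proof of Part (ii).} On $\Omega$, apply \eqref{eq:rem} and \eqref{eq:kink1} with $x=c_2\eta$. They give $\hat R_3\le24\omega'$. They also show that $\int\ell_t^{(3)}d\nu$ is within $12\omega'$ of $\Psi$ at every pair within Hellinger distance $x/3$ of $(P,Q)$. Hence $\omega_1\le25\omega'$, and likewise for the corresponding modulus of $Q$. Step~5 now gives the second inclusion in \eqref{eq:aim}.\qed

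\section{Proof of Theorem~\ref{thm:imp}}

We use distributions supported in a plane. For these, passing from $\R^2$ to $\R^d$ multiplies $\Psi$ by a fixed positive constant, so Step~1 may be carried out with $d=2$. Let $M=200K$. We shall choose $k$ large, then $\gamma\in(0,1/k)$ small, and then $n$ large.

\paragraph{Step 1: A Pair with Cancelling Kinks.} Take $k$ even, such that $j=\delta k$ is a multiple of $4$ and $j+2<k/2$. Put $\beta=2\pi/k$. For $x\in\R^k$ with $\sum x_i=0$, let $P_x$ have mass $1/k+x_i$ at the unit vector of angle $i\beta$, with indices modulo $k$. Let $Q$ have mass $\gamma$ at the origin, and mass $2(1-\gamma)/k$ at each of the $k/2$ points of norm $\varrho$ and angle $(2l+\frac12)\beta$. Define the arc sums
\[
W_i=x_{i-j/2+1}+\dots+x_{i+j/2}.
\]
We claim that there are $\varrho,w>0$, not depending on $\gamma$, and a number $w'$, bounded uniformly in $\gamma$, such that
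\begin{equation}\label{eq:loc}
\Psi(P_x,Q')=\Psi_0+w\sum_i(-1)^{i+1}|W_i|+w'\big(Q'(\{0\})-\gamma\big)
\end{equation}
for all small $x$ and all $Q'$ close to $Q$ with the same support. Here $\Psi_0=\Psi(P_0,Q)>0$.

For all but finitely many $\theta$, the projected quantile function of $P_0$ jumps exactly at the multiples of $1/k$ in $(0,1)$. That of $Q$ jumps at levels of the form $2l(1-\gamma)/k$ or $2l(1-\gamma)/k+\gamma$. Since $0<\gamma<1/k$, no such level in $(0,1)$ is a multiple of $1/k$. In particular, $\Psi_0>0$. Under a small change of the weights, the jumps move linearly without crossing. They therefore change $\Psi$ linearly, with coefficients bounded in terms of $k,r,\varrho$, except for the two jumps located at $\delta$ and $1-\delta$.

Suppose $-\theta$ has angle $(i+\frac12)\beta\pm y$, with $0<y<\beta/2$. The $j$ lowest atoms of $P_x$ in direction $\theta$ have total mass $\delta+W_i$. The $j$-th and $(j+1)$-th lowest projections are $-a_y$ and $-b_y$, where
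\[
a_y=\cos(\pi\delta-\beta/2+y)>b_y=\cos(\pi\delta+\beta/2-y)>0.
\]
Near level $\delta$, the quantile function of $Q$ equals its $(j/2+1)$-th lowest projection. As $j/2+1$ is odd, this equals $-\varrho c_{i,y}$, where $c_{i,y}=\cos(\pi\delta+y)$ for even $i$, and $c_{i,y}=\cos(\pi\delta+\beta-y)$ for odd $i$. Note that $c_{0,y}>c_{1,y}\ge\cos(\pi\delta+\beta)>0$.

Let $\psi_y(c)=|a_y-c|^r-|b_y-c|^r$. The jump at $\delta$ contributes $(W_i)_+\psi_y(\varrho c_{i,y})$, and so does the jump at $1-\delta$ in direction $-\theta$. Since $2(W_i)_+=|W_i|+W_i$, the difference $\Psi(P_x,Q')-\Psi_0$ is a linear form plus $\sum_iw_i|W_i|$, where
\[
w_i=\frac1\pi\int_0^{\beta/2}\psi_y(\varrho c_{i,y})\,dy
\]
depends only on the parity of $i$.

The function $\psi_y$ is nonincreasing, with a unique zero at $(a_y+b_y)/2$. Thus $w_0+w_1$ is positive for small $\varrho$ and negative for large $\varrho$, and we choose $\varrho$ so that it vanishes. The integrands satisfy $\psi_y(\varrho c_{0,y})\le\psi_y(\varrho c_{1,y})$. If $w_0=w_1=0$, they would coincide for every $y$ and vanish for some $y\in(0,\beta/2)$, contradicting uniqueness of the zero. Hence $w:=w_1=-w_0>0$.

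Finally, the rotation by $2\beta$ and the reflection in the line of angle $\beta/2$ preserve $\Psi$, $P_0$ and $Q$. The group they generate is transitive on the atoms of $P_0$, and on the nonzero atoms of $Q$. The linear form is the odd part of $\Psi-\Psi_0$ as a function of the perturbation, so it is invariant under this group. Averaging over the group shows that it depends only on $Q'(\{0\})-\gamma$. This proves \eqref{eq:loc}. We also record that
\begin{equation}\label{eq:l1}
\Big|\sum_i(-1)^{i+1}|W_i|\Big|\le\sum_{i\text{ even}}|W_{i+1}-W_i|\le2\|x\|_1.
\end{equation}

\paragraph{Step 2: Every Honest Interval Is Long Somewhere.} Let $\tau=k^{-2/3}/(2M\sqrt n)$ and $\Delta=j\tau=\delta k^{1/3}/(2M\sqrt n)$. For $1\le l\le j/2$, set $x_{2l-1}=-x_{2l}=\tau Z_l$, and set all other coordinates to zero.

For even $i$, the arc defining $W_i$ splits no pair $\{2l-1,2l\}$, so $W_i=0$. For odd $i$, $W_i$ is the sum of the two endpoint coordinates of the arc, and at most one of these is nonzero because $2j<k$. Each index is an endpoint of exactly one such arc. Thus \eqref{eq:loc} gives
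\[
\Psi(P_x,Q)=\Psi_0+w\|x\|_1.
\]

Consider two priors under which the $Z_l$ are i.i.d.\ and symmetric. Under $\Pi_1$, $|Z_l|=1$, so $\|x\|_1=\Delta$. Under $\Pi_0$, $|Z_l|=M$ with probability $M^{-2}$, and $Z_l=0$ otherwise. By Markov's inequality, $\|x\|_1\le10\Delta/M$ with $\Pi_0$-probability at least $0.9$. The first three moments of $Z_l$ agree under the two priors.

We bound the Hellinger distance between the resulting marginal laws of the data. Condition on the data with the two atoms of each pair identified; the law of this information does not depend on $x$. Let $N_l\sim\mathrm{Bin}(2n,2/k)$ count the observations in pair $l$, and code their positions within the pair by signs $\sigma_1,\dots,\sigma_{N_l}$. Different pairs are conditionally independent. Under $\Pi_i$, the signs have density $L_i=\E_{\Pi_i}\prod_s(1+k\tau Z_l\sigma_s)$ with respect to the uniform law, and $L_0\ge\Pi_0(Z_l=0)\ge1/2$. By orthogonality of products of signs, the conditional squared Hellinger distance for pair $l$ is at most
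\[
2\,\E_{\mathrm{unif}}(L_1-L_0)^2\le2\sum_{a\ge4}\binom{N_l}a(Mk\tau)^{2a}.
\]
Now $\E\binom{N_l}a\le(4n/k)^a/a!$ and $4nM^2k\tau^2=k^{-1/3}$. Summing over pairs, the squared Hellinger distance between the marginal laws is at most $j\sum_{a\ge4}k^{-a/3}/a!\le k^{-1/3}$. For large $k$, their total variation distance is at most $0.1$.

View $C$ as an interval for $\Psi$. With probability at least $1-2\alpha-0.2\ge0.6$ under $\Pi_0$, we have $\|x\|_1\le10\Delta/M$, and $C$ contains both $\Psi_0+w\|x\|_1$ and $\Psi_0+w\Delta$. Hence there is a fixed $x$ with $\|x\|_1\le10\Delta/M$ such that
\begin{equation}\label{eq:long}
\Pp_{P_x,Q}\big(C\supseteq[\Psi_0+w\Delta/2,\ \Psi_0+w\Delta]\big)\ge0.6.
\end{equation}

\paragraph{Step 3: A Short Tailored Interval.} We use the following result on identity testing \cite{vv}. For every distribution $p$ on at most $k+1$ points and every $N$, there is a test based on $N$ observations which accepts with probability at least $0.9$ under $p$, and with probability at most $\alpha$ under every $p'$ with $\|p'-p\|_1\ge c_\alpha k^{1/4}/\sqrt N$. Here $c_\alpha$ depends only on $\alpha$.

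Given two samples of size $N=2\lfloor n/K\rfloor$, \emph{accept} if all of the following hold:
\begin{enumerate}
\item[(a)] the samples lie in the supports of $P_x$ and $Q$, respectively;
\item[(b)] the identity tests for $P_x$ and for $Q$ accept, with the complement of each support treated as one point;
\item[(c)] the fraction of the second sample at the origin is within $4\sqrt{\gamma/N}$ of $\gamma$.
\end{enumerate}
Report $[\Psi_0\pm30w\Delta/M]$ upon acceptance, and $[0,\infty)$ otherwise. Under $(P_x,Q)$, acceptance has probability at least $1-0.2-1/16>1/2$.

To verify honesty, it suffices to consider pairs $(P',Q')$ on $\R^d$ which are accepted with probability greater than $\alpha$. By (a), they put mass $O(1/n)$ outside the two supports. Conditioning them on these supports changes $\Psi$ by $O(1/n)$. Indeed, $\phi$ is Lipschitz, and for both pairs the integrand in \eqref{eq:rep} vanishes unless both thresholds lie in $[-1,\varrho]$.

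By (b), the conditioned distributions are within $c_\alpha k^{1/4}/\sqrt N+O(1/n)$ of $P_x$ and $Q$ in $\ell_1$. In particular, for large $n$, \eqref{eq:loc} applies to them and $Q'(\{0\})\le2\gamma$. By (c) and Chebyshev's inequality, $|Q'(\{0\})-\gamma|\le(4+\sqrt{2/\alpha})\sqrt{\gamma/N}$. Combining \eqref{eq:loc} and \eqref{eq:l1},
\[
|\Psi(P',Q')-\Psi_0|\le\frac{20w\Delta}M+\frac{2wc_\alpha k^{1/4}}{\sqrt N}+|w'|\big(4+\sqrt{2/\alpha}\big)\sqrt{\frac\gamma N}+O(1/n).
\]
Recall that $\Delta=\delta k^{1/3}/(2M\sqrt n)$. Choosing $k$ large, then $\gamma$ small, and then $n$ large makes each of the last three terms at most $3w\Delta/M$. The tailored interval is therefore honest.

\paragraph{Step 4: Conclusion.} On the scale of $\Psi$, the tailored interval has median length $60w\Delta/M=0.3\,w\Delta/K$ at $(P_x,Q)$, while the interval in \eqref{eq:long} has length $0.5\,w\Delta$. Both shrink to the point $\Psi_0>0$ as $n\to\infty$. Passing to the scale of $\sw_{r,\delta}$ thus changes the ratio of their lengths by a factor $1+o(1)$. For large $n$, we obtain $\med_{P_x,Q}\lambda(C)>KL^*_{n/K,n/K}(P_x,Q)$.\qed

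\end{document}
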